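# A sharp instability criterion for hairy black holes in regularized 4-dimensional Einstein-Gauss-Bonnet gravity

Claude

*Autonomous unpublished manuscript*

**Abstract**

The asymptotically flat black hole (BH) of regularized 4-dimensional Einstein-Gauss-Bonnet gravity is known to be unstable when its scalar field $\phi$ is static. We extend the analysis to every spherically symmetric scalar profile, with arbitrary time dependence, that supports the same metric. The high-frequency dispersion relation is obtained in closed form for all directions of propagation and all values of the coupling $\alpha$. The exterior is unstable on every choice of time slices unless $\alpha>0$ and $\partial_t\phi$ approaches an explicit window at late times. For a BH of mass $M\gg\sqrt\alpha$, the edges of the window are $M^2(\partial_t\phi)^2\simeq(2/27)(1\pm2\sqrt{2\alpha}/M)$. The criterion is sharp: for constant $\partial_t\phi$ inside the window, the scalar perturbation obeys an elliptic constraint and the propagating modes have no ghost or Laplacian instability. Even these solutions are local limits of exact solutions with a ghost, and of others with a Laplacian instability.

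## I. Introduction

Black holes (BHs) provide a demanding test of theories beyond General Relativity, since a viable theory must admit BH solutions that survive small perturbations. In 4 dimensions, Lovelock's theorem [1] implies that a covariant modification with second-order field equations needs an extra field. For a single scalar field, this leads to Horndeski theories [2].

One Horndeski theory with exact BH solutions arises from the proposal of Glavan and Lin [3] to take a singular $D\to4$ limit of the Gauss-Bonnet (GB) term. The limit can be defined by a Kaluza-Klein reduction [4,5] or by a conformal counterterm [6,7]. For a flat internal space the two procedures give the same action, which we call regularized 4-dimensional Einstein-Gauss-Bonnet (4DEGB) gravity.

This theory has a unique static, spherically symmetric, asymptotically flat BH with a static scalar field that decays at infinity [8]. The scalar field is not smooth on the horizon. Charmousis *et al.* [9] found that the same metric is supported by a scalar field with any constant value of $q=\partial_t\phi$, and that $q\neq0$ makes the field regular across the horizon.

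For $q=0$, Tsujikawa [10] applied the stability conditions of Refs. [11,12] and showed that the kinetic coefficient ${\cal K}$ of even-parity perturbations vanishes everywhere. From the signs of the divergent propagation speeds in the limit ${\cal K}\to+0$, he concluded that the BH has a Laplacian instability for any coupling. The result was extended to charged BHs in Ref. [13]. The absence of time derivatives in the scalar equation was also noticed in Ref. [14].

Less is known for $q\neq0$, where the conditions of Refs. [11,12] do not apply. Recent studies of the monopole [15] and dipole [16] found that the scalar mode is instantaneous on this family of BHs, which suggests strong coupling. Monopole stability conditions are also available for general time-dependent spherical backgrounds in Horndeski theories [17]. These low multipoles do not probe the angular propagation responsible for the instability of Ref. [10]. To our knowledge, it has remained open whether a time-dependent scalar field can remove that instability. The question needs some care, because an apparent instability can result from a bad choice of time slices [18].

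In this paper we answer it for all spherically symmetric scalar profiles on the 4DEGB metric. We compute the principal symbol directly, following the gauge-invariant approach of Reall [19], so that no limit in ${\cal K}$ is needed. We prove an instability that cannot be removed by a change of slicing, for all profiles except those whose $\partial_t\phi$ approaches an explicit window. We then show that the exception is real in linear theory, and that it is destroyed by arbitrarily small nonlinear deformations.

## II. Black hole solutions with time-dependent scalar hair

In the unit $16\pi G=1$, the action is

$$
{\cal S}=\int d^4x\sqrt{-g}\,\Big\{R+\alpha\big[4G^{\mu\nu}\nabla_\mu\phi\nabla_\nu\phi-\phi R_{\rm GB}^2+4(\nabla\phi)^2\Box\phi+2(\nabla\phi)^4\big]\Big\},\tag{2.1}
$$

where $R_{\rm GB}^2$ is the GB invariant and $\alpha\neq0$.

The calculations are short in the algebra of double forms [20]. In an orthonormal coframe $e^i$, we write a symmetric tensor as $h=h_{ij}\,e^i\otimes e^j$ and the Riemann tensor as $\mathbf R=\frac14R_{ijkl}\,e^i\wedge e^j\otimes e^k\wedge e^l$. Such objects are multiplied by taking the wedge product in each factor, and this product is commutative. We define

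$$
x_0=-e^0\otimes e^0,\qquad x_i=e^i\otimes e^i\quad(i=1,2,3),
$$

so that $g=x_0+x_1+x_2+x_3$ and each $x_i$ squares to zero. Denoting the coefficient of $x_0x_1x_2x_3$ by $\langle\cdots\rangle$, we have $\langle hg\mathbf R\rangle=-G^{\mu\nu}h_{\mu\nu}$ and $4\langle\mathbf R^2\rangle=R_{\rm GB}^2$.

We introduce

$$
D_{\mu\nu}=\nabla_\mu\nabla_\nu\phi-\nabla_\mu\phi\nabla_\nu\phi+\tfrac12(\nabla\phi)^2g_{\mu\nu},\qquad F=\mathbf R-gD .\tag{2.2}
$$

The frame components of $e^{-2\phi}F$ are those of the Riemann tensor of the metric $e^{2\phi}g$. As shown in Appendix A, the variation of the action under $\delta g=h$, $\delta\phi=p$ is

$$
\delta{\cal S}=\int d^4x\sqrt{-g}\,\big\langle hE-4\alpha pF^2\big\rangle,\qquad E=g\mathbf R+4\alpha D\mathbf R-2\alpha gD^2 .\tag{2.3}
$$

The field equations are therefore $E=0$ and $F^2=0$.

Consider a spherically symmetric metric $ds^2=\gamma_{IJ}dx^Idx^J+r^2d\Omega^2$, where $I,J=0,1$, with a scalar field $\phi(x^I)$. We define

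$$
\chi=\phi+\ln r,\quad j=1-r^2(\nabla\chi)^2,\quad s=\frac{j}{r^2},\quad \psi=\frac{1-(\nabla r)^2}{r^2},\quad \kappa_{IJ}=-\frac{\nabla_I\nabla_Jr}{r}.
$$

The angular eigenvalue of $D$ is $(\psi-s)/2$, and

$$
F=\sigma\,x_0x_1+F_{IJ}\,(e^I\otimes e^J)(x_2+x_3)+s\,x_2x_3 .\tag{2.4}
$$

Here $F_{IJ}=\kappa_{IJ}-D_{IJ}-\frac12(\psi-s)\gamma_{IJ}$, and $\sigma$ is the Gaussian curvature of $\gamma$ minus $D^I{}_I$. The terms of $E$ proportional to $x_2x_3$, together with the scalar equation, give

$$
2[1+2\alpha(\psi-s)]\kappa_{IJ}+[\psi-\alpha(\psi-s)^2]\gamma_{IJ}+4\alpha sD_{IJ}=0,\tag{2.5}
$$

$$
\sigma s+2\det F^I{}_J=0 .\tag{2.6}
$$

The remaining metric equation follows from the Bianchi identity wherever $\nabla r\neq0$.

The BH metric is [3,4]

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega^2,\qquad f=1+\frac{r^2}{2\alpha}(1-z),\qquad z=\sqrt{1+\frac{8\alpha M}{r^3}} .\tag{2.7}
$$

For $M>0$ and $-8M^2<\alpha\le M^2$, it has an outer horizon at $r_+=M+\sqrt{M^2-\alpha}$, where $z=1+2\alpha/r_+^2>0$. We work in the exterior $r>r_+$ and use the positive functions

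$$
m=\frac{3M}{rz},\qquad n=\frac{z^2+3}{4z^2}\,m .\tag{2.8}
$$

With a prime denoting $\partial_r$, they satisfy

$$
\psi'=-\frac{2m}{r^3},\qquad \Big(\frac{f}{r^2}\Big)'=\frac{2(m-1)}{r^3},\qquad rm'=m-2n=\frac{z^2-3}{2z^2}\,m .\tag{2.9}
$$

On this metric we have $\kappa_{IJ}=(\psi-m/r^2)\gamma_{IJ}$ and $\psi+\alpha\psi^2=2M/r^3$, so Eq. (2.5) holds whenever $j=0$. Appendix A shows that $j=0$ is also necessary. This condition reads

$$
\chi'=\frac{\epsilon S}{rf},\qquad S=\sqrt{f+q^2r^2},\qquad q(t,r)=\partial_t\phi,\qquad\epsilon=\pm1 .\tag{2.10}
$$

The solution studied in Ref. [10] has $q=0$ and $\epsilon=1$. The solutions of Ref. [9] have constant $q$. We allow $q$ to vary.

Equation (2.10) says that $\chi$ has unit gradient in the metric $\hat\gamma=\gamma/r^2$. It is thus a Hamilton-Jacobi equation for geodesics, as also happens for the stealth solutions of Ref. [21]. Its $t$ derivative gives $q'=\epsilon qr\dot q/(fS)$, where a dot denotes $\partial_t$. Hence $q$ is constant along the curves

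$$
\frac{dt}{dr}=-\frac{\epsilon qr}{fS},\qquad\text{on which}\quad\Big|\frac{dt}{dr}\Big|<\frac1f .\tag{2.11}
$$

We choose the frame with $e^1=r\,d\chi$. Then $e^0$ is normal to the hypersurfaces $\tau={\rm const}$ swept out by these curves. For constant $q$, we have $\tau=t+\epsilon\int qr\,dr/(fS)$.

To compute $F$, we write $e^{2\phi}g=e^{2\chi}(\hat\gamma+d\Omega^2)$ and apply Eq. (2.2) to the product metric and the field $\chi$. By Eq. (2.9), the Gaussian curvature of $\hat\gamma$ is $-\frac12r^2[r^2(f/r^2)']'=2n-1$. Since $\chi$ has unit gradient, its Hessian has the eigenvalues $(\theta,0)$, where

$$
\theta=r^2\Big[-\frac{\dot q}{f}+(f\chi')'\Big]=\frac{\epsilon(m-1)}{S}-\frac{r^2\dot q}{S^2}.\tag{2.12}
$$

The corresponding tensor $D$ has the eigenvalues $(\theta+\frac12,-\frac12,\frac12,\frac12)$. It follows that

$$
F=-x_0\big[(b-a)x_1+a(x_2+x_3)\big],\qquad a=\frac{1+\theta}{r^2},\qquad b=\frac{2(1+\theta-n)}{r^2}.\tag{2.13}
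$$

Since $x_0^2=0$, the scalar equation $F^2=0$ holds identically. The spherically symmetric scalar profiles of the BH (2.7) are therefore exactly the solutions of Eq. (2.10).

## III. Instability of black holes with general scalar hair

We now study perturbations with a large wave covector $\xi$, and set $\Xi=\xi\otimes\xi$. The terms with two derivatives are $\delta\mathbf R=\frac12\Xi h$ and $\delta D=-\Xi p$. Varying Eq. (2.3) once more, we obtain the principal part of the second-order Lagrangian on any background:

$$
{\cal L}=\Big\langle\Xi\Big(\tfrac14Ch^2-4\alpha pFh-4\alpha p^2gF\Big)\Big\rangle,\qquad C=g+4\alpha D .\tag{3.1}
$$

Because of the factor $\Xi$, only the restriction of $h$ to the 3-dimensional space $\Pi=\ker\xi$ appears. This removes the four gauge modes without any gauge fixing.

On the BH background, $gD=\mathbf R-F$ is diagonal, and $D$ has the eigenvalues $D_2=D_3=\psi/2$, $D_1=\psi/2-m/r^2$ and $D_0=D_1+a$. Hence $C=C_0x_0+C_1x_1+C_2(x_2+x_3)$, with

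$$
C_0=C_1+4\alpha a,\qquad C_1=\frac{3-z^2}{2z},\qquad C_2=z .\tag{3.2}
$$

By a rotation we can take $\xi=-\omega e^0+k_1e^1+k_\perp e^2$. We define

$$
K=\frac{k_1^2}{C_1}+\frac{k_\perp^2}{C_2},\qquad \Sigma=2ak_1^2+bk_\perp^2,\qquad \Gamma=\Big(1+\frac{C_1}{C_2}\Big)a-b=\frac{2n}{m}a-b .\tag{3.3}
$$

In terms of the frame $e_i$ dual to $e^i$, a basis of $\Pi$ is

$$
v_0=e_0+\frac{\omega}{K}\Big(\frac{k_1}{C_1}e_1+\frac{k_\perp}{C_2}e_2\Big),\qquad v_1=k_\perp e_1-k_1e_2,\qquad v_2=e_3 .
$$

In this basis $C$ is diagonal, with entries $(\omega^2-C_0K)/K$, $C_1C_2K$ and $C_2$. The $v_i$ span unit volume together with any vector on which $\xi$ equals 1. Thus $\langle\Xi Y\rangle$ is minus the single component of $Y$ on $\Pi$, the sign being due to the Lorentzian signature. Writing $h_{ij}=h(v_i,v_j)$ from now on, we find

$$
\begin{aligned}
{\cal L}={}&-\frac{\omega^2-C_0K}{2K}\,(h_{11}h_{22}-h_{12}^2)-\frac{C_2}{2}\Big[C_1K(h_{00}h_{22}-h_{02}^2)+h_{00}h_{11}-h_{01}^2\Big]\\
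&+4\alpha p\,\Big\{a\,h_{11}+\big[ak_1^2+(b-a)k_\perp^2\big]h_{22}\Big\}+4\alpha\Sigma p^2 .
\end{aligned}\tag{3.4}
$$

The components $h_{01}$ and $h_{02}$ vanish by their own equations. The multiplier $h_{00}$ imposes $h_{11}=C_1Kh_+$, where $h_+=-h_{22}$. This leaves

$$
{\cal L}=\frac12(\omega^2-C_0K)\Big(\frac{h_{12}^2}{K}+C_1h_+^2\Big)+4\alpha\Gamma k_\perp^2\,p\,h_++4\alpha\Sigma p^2 .\tag{3.5}
$$

The odd-parity mode is $h_{12}$. Since $C_2>0$, it is free of ghost and Laplacian instabilities if

$$
C_0>0,\qquad C_1>0 .\tag{3.6}
$$

The second condition does not involve the scalar profile. It holds throughout the exterior if and only if $z(r_+)\le\sqrt3$, that is,

$$
\alpha\le\alpha_c\equiv4(3\sqrt3-5)M^2 .\tag{3.7}
$$

The bound found for $q=0$ in Ref. [10] thus applies to all profiles, and we assume it below. By Eq. (2.9), $m$ then decreases from $m(r_+)>1$ to zero. It equals 1 at the photon sphere $r=r_p$.

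The even-parity modes $(h_+,p)$ have the characteristic polynomial

$$
Q=C_1(\omega^2-C_0K)\,\Sigma-2\alpha\Gamma^2k_\perp^4 .\tag{3.8}
$$

The determinant of the form (3.4) is a nonzero multiple of $(\omega^2-C_0K)Q$, in agreement with the general factorization of Ref. [19]. The frequency $\omega$ does not multiply $p$ in Eq. (3.5). The scalar mode is therefore instantaneous on the slices $\tau={\rm const}$ for every profile and every direction, which extends the findings of Refs. [10,14–16]. The equation $Q=0$ gives

$$
\omega^2=\frac{C_0}{C_1}k_1^2+\frac{C_0}{C_2}k_\perp^2+\frac{2\alpha\Gamma^2k_\perp^4}{C_1\,(2ak_1^2+bk_\perp^2)} .\tag{3.9}
$$

In particular, the squared propagation speed in the angular direction is

$$
c_\Omega^2=\frac{C_0}{C_2}+\frac{2\alpha\Gamma^2}{C_1\,b}.\tag{3.10}
$$

For $q=0$ and $\epsilon=1$, these expressions can be checked against Ref. [10] in three ways. First, $2C_0$, $2C_1$ and $2C_2$ coincide with its functions ${\cal G}$, ${\cal F}$ and ${\cal H}$. Second, $2a/b\to-2$ at infinity, which is its ratio $c_{r2,{\rm even}}^2/B_2$. Third, near the horizon $Q\simeq-\alpha a^2k_\perp^4(z^2+3)^2/(2z^4)$ at $\omega=k_1=0$. This reproduces the factor $[(2r_+^2+\alpha)^2+3\alpha^2]^2/(r_+^2+2\alpha)^4$ in its product ${\cal FK}B_2$.

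Suppose that $b$ takes both signs along a compact path on which Eq. (3.6) holds. At a zero of $b$ we have

$$
a=\frac{n}{r^2}>0,\qquad\Gamma=\frac{2n^2}{mr^2}>0 ,\tag{3.11}
$$

so the pole in Eq. (3.10) cannot cancel. The path contains points at which $\alpha b$ is negative and arbitrarily small. Along these points $c_\Omega^2\to-\infty$, for either sign of $\alpha$.

We next show that this instability cannot be removed by changing the slices. Take a point where Eq. (3.6) holds, $a\neq0$ and $c_\Omega^2<0$. After rescaling the components of $\xi$ so that $C$ becomes the Minkowski metric, $Q$ is proportional to

$$
\hat Q=(\omega^2-k_1^2-k_\perp^2)(Ak_1^2+k_\perp^2)+Zk_\perp^4,\qquad A=\frac{2aC_1}{bC_2},\qquad Z=1-\frac{C_2}{C_0}c_\Omega^2>1,\tag{3.12}
$$

where now $k_\perp^2=k_2^2+k_3^2$. An admissible slice must be spacelike for the odd-parity mode. Up to a rotation, its normal is then $N=(N_0,N_1,N_2,0)$ with $\mu=N_0^2-N_1^2-N_2^2>0$. We claim that, for some real covector $\zeta$, the polynomial $\hat Q(\zeta+\lambda N)$ has a simple non-real root $\lambda$. There are three cases.

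(i) If $N_1=N_2=0$, we take $\zeta=e^3$. Then $\mu\lambda^2=1-Z<0$.

(ii) If $(N_1,N_2)\neq0$ and $A>0$, we take $\zeta=\Lambda e^0+e^3$. As $\Lambda\to\infty$, the polynomial $\hat Q/\Lambda^2$ tends to $(AN_1^2+N_2^2)\lambda^2+1$. Its two simple non-real roots persist for large finite $\Lambda$.

(iii) If $(N_1,N_2)\neq0$ and $A<0$, we take $\zeta=e^3$. In terms of $w=\lambda^2$,

$$
\hat Q=(\mu w-1)\big[(AN_1^2+N_2^2)w+1\big]+Z(N_2^2w+1)^2,
$$

which equals $Z-1>0$ at $w=0$. For $N_2=0$, it tends to $-\infty$ as $w\to-\infty$. For $N_2\neq0$, its value at $w=-1/N_2^2$ is $AN_1^2(\mu+N_2^2)/N_2^4$. This is negative unless $N_1=0$, in which case $w=-1/N_2^2$ is itself a simple root. Since $\hat Q$ is at most quadratic in $w$, it always has a simple negative root.

In each case the odd-parity factor is nonzero at the root, so the root is simple for the full determinant. Appendix B shows that such a root produces wave packets whose growth rate is proportional to their wavenumber, whatever the lower-order terms are. The linear initial value problem is then ill-posed on every admissible slice through the point.

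It remains to determine when $b$ changes sign. From Eqs. (2.12) and (2.13),

$$
\frac{r^2b}{2}=B(q,r)-\frac{r^2\dot q}{f+q^2r^2},\qquad B(q,r)=1-n+\frac{\epsilon\,(m-1)}{\sqrt{f+q^2r^2}} .\tag{3.13}
$$

The function $B$ extends continuously to $q=\pm\infty$. We define the window

$$
{\cal W}=\big\{q\in[-\infty,\infty]\ :\ B(q,r)\ge0\ \text{ for all }r>r_+\big\}.\tag{3.14}
$$

Let $\phi$ be a smooth profile defined for $r>r_+$ and all sufficiently large $t$. Let ${\cal Q}\subset[-\infty,\infty]$ be the nonempty set of limit points of $q(t,r)$ as $t\to\infty$ at fixed $r$. This set does not depend on $r$, because the curves (2.11) carry each value of $q$ between any two radii with a bounded change of $t$. In terms of $\vartheta=\arctan(Mq)$, Eq. (3.13) becomes

$$
\dot\vartheta=\frac{M(f/r^2+q^2)}{1+M^2q^2}\Big(B-\frac{r^2b}{2}\Big).\tag{3.15}
$$

At fixed $r$, the prefactor has a positive lower bound.

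Suppose that $b\ge0$ in the whole exterior after some time, and that $B(q_*,r)<0$ for some $q_*\in{\cal Q}$ and some $r$. At this radius, $\dot\vartheta$ is below a negative constant whenever $\vartheta$ lies in a small interval around $\arctan(Mq_*)$. Then $\vartheta$ leaves the interval in a finite time and cannot return to it. This contradicts $q_*\in{\cal Q}$. Hence $b\ge0$ at late times requires ${\cal Q}\subset{\cal W}$.

By the same argument, $b\le0$ at late times requires $B(q_*,r)\le0$ for all $r$, and this never happens. For $q_*=0$ and $\epsilon=1$, we have $B\to+\infty$ at the horizon. In all other cases $B>0$ at large $r$. Thus, unless ${\cal Q}\subset{\cal W}$, the function $b$ takes both signs after any given time.

For $\alpha<0$ we have $z<1$ and hence $n>m$. On the photon sphere this gives $B(q,r_p)=1-n(r_p)<0$ for every $q$, so ${\cal W}$ is empty. We have obtained the following result.

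*Consider the BH (2.7) with any smooth spherically symmetric scalar field. Unless $0<\alpha\le\alpha_c$ and all late-time limit points of $\partial_t\phi$ lie in ${\cal W}$, one of the following occurs outside the horizon at arbitrarily late times. Either the odd-parity conditions (3.6) fail, or $c_\Omega^2$ is unbounded from below and even-parity perturbations have a Laplacian instability on every admissible slicing.*

## IV. The exceptional window

We now determine ${\cal W}$ for $0<\alpha\le\alpha_c$, in which case $n<m$. We define

$$
\Phi(r)=\frac1{r^2}\Big[\Big(\frac{1-m}{1-n}\Big)^2-f\Big]=\psi+\frac1{r^2}\Big[\Big(\frac{1-m}{1-n}\Big)^2-1\Big].\tag{4.1}
$$

For $\epsilon=1$, the condition $B\ge0$ is $(1-n)S\ge1-m$. Outside the photon sphere, where $n<m<1$, it is equivalent to $q^2\ge\Phi$. Where $n\le1\le m$, it holds automatically. Where $n>1$, it is equivalent to $q^2\le\Phi$. Therefore

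$$
{\cal W}=\{q_-\le|q|\le q_+\},\qquad q_-^2=\max_{r>r_p}\Phi,\qquad q_+^2=\inf_{r>r_+,\ n(r)>1}\Phi ,\tag{4.2}
$$

with $q_+=\infty$ if $n\le1$ throughout the exterior.

The maximum exists and is positive, because $\Phi(r_p)<0$ and $\Phi\simeq2M/r^3$ at large $r$. Equation (4.1) gives $\Phi<\psi$ for $r>r_p$. It gives $\Phi>\psi$ on the set $n>1$, whose closure lies strictly inside the photon sphere. Since $\psi$ is decreasing,

$$
0<q_-^2<\psi(r_p)<q_+^2 .\tag{4.3}
$$

The window therefore has a nonempty interior for every coupling in this range, and it never contains $q=0$.

For $\epsilon=-1$, the function $B$ is negative wherever $n>1$. The window is empty if such a radius exists, and is otherwise given by $q^2\ge\sup_{r_+<r<r_p}\Phi$. On the horizon we have $n=3(1+z)(z^2+3)/(16z^3)$, which exceeds 1 for $\alpha\le0.38M^2$. For these couplings only $\epsilon=1$ survives, and $q_+$ is finite.

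For $\alpha\ll M^2$, both extrema in Eq. (4.2) lie near $r=3M$. With $y=1-n$ and $\delta=m-n\simeq2\alpha/(9M^2)$, we have

$$
\frac{27M^2}{2}\Phi=1-3y-\frac{3\delta}{y}+{\cal O}\Big(y^2,\ \delta,\ \frac{\delta^2}{y^2}\Big).
$$

The extrema are at $y\simeq\pm\sqrt\delta$, so that

$$
M^2q_\pm^2=\frac{2}{27}\Big[1\pm\frac{2\sqrt{2\alpha}}{M}+{\cal O}\Big(\frac{\alpha}{M^2}\Big)\Big].\tag{4.4}
$$

For a given $q$, a BH with $M^2\gg\alpha$ is thus unstable unless its mass is tuned to $M\simeq0.27/|q|$.

Since $0\notin{\cal W}$, we recover the conclusion of Ref. [10] that the static solution is unstable for any coupling, now without the limit ${\cal K}\to+0$. The location of the instability is different, however. For small $\alpha$ we have $B\simeq(1-3M/r)(1-f^{-1/2})$, so $c_\Omega^2$ diverges near $r=3M$. Close to the horizon, $a$ and $b$ are positive, and Eq. (3.9) gives real frequencies for $0<\alpha<\alpha_c$. The near-horizon instability of Ref. [10] appears only when a kinetic term is switched on.

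The exception in our result cannot be removed. Take $0<\alpha<\alpha_c$, $\epsilon=1$ and a constant $q$ with $q_-<|q|<q_+$, for example $q^2=\psi(r_p)$. Then $b>0$ everywhere in the exterior. It follows that $a=b/2+n/r^2>0$ and $C_0>C_1>0$, and that $\Sigma$ is positive definite. The scalar perturbation obeys an elliptic constraint on the slices $\tau={\rm const}$, with the solution $p=-\Gamma k_\perp^2h_+/(2\Sigma)$. The even-parity Lagrangian reduces to

$$
{\cal L}_{\rm even}=\frac12\Big[C_1\omega^2-C_0C_1K-\frac{2\alpha\Gamma^2k_\perp^4}{\Sigma}\Big]h_+^2 .\tag{4.5}
$$

*For these BHs, both propagating modes have positive kinetic and gradient energies on the slices $\tau={\rm const}$, at every exterior point and in every direction.*

On tilted slices the non-real roots of case (ii) are still present. Here they describe the spatially decaying and growing solutions of the elliptic constraint, as is familiar for instantaneous modes [22].

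Finally, we show that this constraint does not survive nonlinear deformations. Fix an exterior point of one of these BHs. Appendix C constructs, in a neighborhood of this point, exact spherically symmetric solutions that depend analytically on a parameter $\eta$. They reduce to the BH at $\eta=0$ and have $\partial j/\partial\eta\neq0$ at the point.

On these solutions we evaluate Eq. (3.1) for a radial covector $\xi=-\omega e^0+ke^1$. The space $\Pi$ is spanned by $v=ke_0+\omega e_1$, $e_2$ and $e_3$. For spherical perturbations, with $h(e_2,e_2)=h(e_3,e_3)=H$, Eq. (2.4) gives

$$
{\cal L}=-\tfrac12C_{vv}H^2-C_2h_{vv}H+4\alpha p\,(2F_{vv}H+s\,h_{vv})+4\alpha p^2(2F_{vv}+s\,g_{vv}),\tag{4.6}
$$

where a subscript $v$ denotes contraction with $v$, and $F_{vv}=F_{IJ}v^Iv^J$. The multiplier $h_{vv}$ imposes $H=4\alpha sp/C_2$, so that

$$
{\cal L}=4\alpha p^2\Big(2F_{vv}+s\,g_{vv}+\frac{8\alpha s}{C_2}F_{vv}-\frac{2\alpha s^2}{C_2^2}C_{vv}\Big).\tag{4.7}
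$$

By Eq. (2.13), we have $F_{00}=a+{\cal O}(\eta)$ and $\sigma=a-b+{\cal O}(\eta)$, while $s$, $F_{01}$ and $F_{11}$ are of order $\eta$. Equation (2.6) then gives $F_{11}=(a-b)s/(2a)+{\cal O}(\eta^2)$. Using $2a-b=2n/r^2$, we arrive at

$$
{\cal L}=8\alpha p^2\Big\{\Big[\frac{nj}{r^4a}+{\cal O}(\eta^2)\Big]\omega^2+{\cal O}(\eta)\,\omega k+\big[a+{\cal O}(\eta)\big]k^2\Big\}.\tag{4.8}
$$

The scalar mode has acquired a kinetic term. At leading order in $\eta$, its squared radial speed is

$$
c_r^2=-\frac{r^4a^2}{n\,j}.\tag{4.9}
$$

For $j>0$ there is a Laplacian instability, with $c_r^2\to-\infty$ as the BH is approached. For $j<0$ the speed is real, but the kinetic term is negative and the mode is a ghost. Both signs of $j$ occur for arbitrarily small $|\eta|$.

## V. Conclusions

We have studied the high-frequency stability of the asymptotically flat BH of regularized 4DEGB gravity for every spherically symmetric scalar field that supports its metric. These profiles are the solutions of the Hamilton-Jacobi equation (2.10). They include the static profile of Ref. [10] and the horizon-regular profiles of Ref. [9].

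The even-parity dispersion relation (3.9) is exact in the coupling. Whenever $b$ changes sign and the odd-parity conditions hold, the squared angular speed is unbounded from below, and no choice of slices removes the instability. This excludes all profiles for $\alpha<0$. For $\alpha>4(3\sqrt3-5)M^2$, all profiles are excluded by the odd-parity sector. For the remaining couplings, $\partial_t\phi$ must approach the window ${\cal W}$ at late times.

For constant $\partial_t\phi$ strictly inside the window (4.2), the linear ghost and Laplacian instabilities are absent. A time-dependent scalar field can therefore remove the instability of Ref. [10], although for $\alpha\ll M^2$ this requires the tuning (4.4). It does not remove the strong coupling problem. The kinetic term of the scalar mode reappears at first order in a deformation of the background, and each of its two signs is pathological.

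Our results inside the window are local. We have not established global well-posedness or stability at low multipoles there, since both require an inner boundary condition for the elliptic constraint. Nor have we extended the deformed solutions to the whole exterior. Equation (3.1) holds on any background, so it can also be applied to rotating BHs.

## Appendix A: Field equations and the condition $j=0$

The functional derivative of the action (2.1) with respect to $\phi$ is $-\alpha\sqrt{-\tilde g}\,R_{\rm GB}^2[\tilde g]$, where $\tilde g=e^{2\phi}g$ [6,8]. This equals $-4\alpha\sqrt{-g}\,\langle F^2\rangle$. Integrating along the metrics $g_u=e^{2u\phi}g$, we can write the part of the action proportional to $\alpha$ in the Wess-Zumino form known from the trace anomaly [23]:

$$
{\cal S}_\alpha=-\alpha\int_0^1du\int d^4x\sqrt{-g_u}\;\phi\,R_{\rm GB}^2[g_u].\tag{A1}
$$

The standard metric variation of a scalar-GB coupling is

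$$
\delta\int d^4x\sqrt{-g}\,\phi R_{\rm GB}^2=-4\int d^4x\sqrt{-g}\,\langle h\,(\nabla\nabla\phi)\,\mathbf R\rangle .
$$

Let $D_u$ be the tensor (2.2) built from $u\phi$. The Hessian of $\phi$ in the metric $g_u$ is $\partial_uD_u$, and the conformal factors cancel in the integrand. Hence ${\cal S}_\alpha$ contributes

$$
4\alpha\int_0^1du\,(\partial_uD_u)(\mathbf R-gD_u)=4\alpha D\mathbf R-2\alpha gD^2
$$

to $E$, which proves Eq. (2.3).

Now suppose that $j\neq0$ on an open subset of the exterior of the metric (2.7). Equation (2.5) then gives

$$
D_{IJ}=\Big(\frac\psi2-\frac{m}{r^2}+\frac s4\Big)\gamma_{IJ},\qquad F_{IJ}=\frac s4\,\gamma_{IJ},\qquad\sigma=\frac{2n}{r^2}-\frac s2 ,
$$

and Eq. (2.6) reduces to $j=16n/3$.

The relation $D_{IJ}\propto\gamma_{IJ}$ means that $\nabla_I\nabla_Je^{-\phi}\propto\gamma_{IJ}$. The 2-dimensional dual of the gradient of $e^{-\phi}$ is then a Killing vector of $\gamma$. The curvature of $\gamma$ is not constant, so this vector is a multiple of $\partial_t$, and $e^{-\phi}=c_1r+c_2$ with constants $c_1$ and $c_2$. Thus

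$$
1-\frac{c_2^2f}{(c_1r+c_2)^2}=\frac{16n}{3}.
$$

By analyticity, this identity would extend to large $r$, where its right-hand side behaves as $16M/r$. The left-hand side tends to 1 for $c_1\neq0$ and behaves as $2M/r$ for $c_1=0$. This contradiction shows that $j=0$.

## Appendix B: Growing wave packets

We adapt the construction of Lax [24] to the present gauge system. Let $P(\xi)$ be the symmetric matrix of the form (3.1), acting on $(h_{\mu\nu},p)$. Choose coordinates $(T,x^i)$ with $dT=N$ at the point considered in Sec. III. The coefficients of $Q$ are real, so we can choose the simple root with ${\rm Im}\,\lambda<0$.

At this root, the kernel of $P$ consists of the four gauge modes and one further vector $V$. Simplicity of the root implies $V\cdot(\partial_\lambda P)V\neq0$. The scalar component of $V$ is nonzero, since otherwise $Ch=0$ on $\Pi$, which forces $h=0$ on $\Pi$ when $\omega^2\neq C_0K$.

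A simple root continues smoothly to nearby points and analytically to nearby covectors. We can therefore solve $Q(d\Theta)=0$ as a formal power series in $T$, with $\Theta$ real and linear in $x^i$ at $T=0$ and with ${\rm Im}\,\partial_T\Theta<0$. Substituting

$$
(h,p)=e^{iL\Theta}\sum_{l\ge0}L^{-l}U_l
$$

into the full linearized equations gives

$$
PU_l+P_1U_{l-1}+P_2U_{l-2}=0,\tag{B1}
$$

where $P=P(d\Theta)$, and $P_1$ and $P_2$ are differential operators of first and second order.

Equation (B1) can be solved for $U_l$ if the last two terms are orthogonal to the kernel of $P$. Orthogonality to the gauge modes follows from the linearized Bianchi identity and the equations of lower order. Orthogonality to $V$ is a transport equation for the coefficient of $V$ in $U_{l-1}$. In that equation, $\partial_T$ is multiplied by a nonzero multiple of $V\cdot(\partial_\lambda P)V$. All the $U_l$ can thus be found as formal series in $T$, with $U_0\propto V$ nonzero at the chosen point and with supports in any given small ball around it.

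We truncate the series in $T$ and in $1/L$ at order $J$, and consider the interval $0\le T\le c\ln L/L$. The amplitude at the center of the ball grows by a factor of order $L^{c|{\rm Im}\,\lambda|}$. The residual in the equations, with any fixed number of derivatives, is ${\cal O}(L^{-J+J_0})$ up to logarithms, where $J_0$ does not depend on $J$.

We now multiply the packet by $L^{-c|{\rm Im}\,\lambda|/2}$ and choose first $c$ and then $J$ large. As $L\to\infty$, the initial data and the residual tend to zero with any prescribed number of derivatives, while $p$ becomes unbounded in a time that tends to zero. The leading amplitude is not a gauge mode. Hence a perturbation cannot be bounded by finitely many derivatives of its initial data and source.

## Appendix C: Exact solutions close to the window

Near the point $(t,r)=(0,r_0)$, we use Gaussian coordinates $\gamma=-\nu^2dt^2+d\rho^2$, with unknown functions $\nu$, $r$ and $\phi$ of $(t,\rho)$. On the surface $\rho=0$, we give these functions their BH values at $r=r_0$. We set $\partial_\rho\phi$ equal to its BH value plus a constant $\eta$.

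The $tt$ and $t\rho$ components of Eq. (2.5) contain no second $\rho$ derivatives, so they are constraints on the data. At $\eta=0$, the coefficient of $\partial_\rho\nu$ in the first is $2z\nu\,\partial_\rho r/r\neq0$, so this equation determines $\partial_\rho\nu$. The second is then an ordinary differential equation in $t$ for $\partial_\rho r$, with leading coefficient $-2z/r\neq0$ at $\eta=0$. We solve it with the BH value of $\partial_\rho r$ at $t=0$. The resulting data are analytic in $t$ and $\eta$.

The other three field equations can be solved for the second $\rho$ derivatives. Indeed, for $\xi=d\rho$ we have $v\propto\partial_t$, and at $\eta=0$ the determinant of the form (4.6) is a nonzero multiple of $\alpha z^2aS^2$. The Cauchy-Kovalevskaya theorem gives a local solution that is analytic in $(t,\rho,\eta)$ and equals the BH at $\eta=0$. The Bianchi identity preserves the constraints. At the chosen point,

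$$
j=-\frac{2r_0S}{\sqrt f}\,\eta+{\cal O}(\eta^2),
$$

so $\partial j/\partial\eta\neq0$, as used in Sec. IV.
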